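# Exact spectrum of the Dirac equation with the Killingbeck potential in non-commutative space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar Dirac equation with the Killingbeck potential, a uniform magnetic field and an Aharonov–Bohm flux is solved in the spin and pseudo-spin symmetry limits without expanding in the non-commutative parameter $\theta$. The energy levels are the roots of an explicit convergent continued fraction, and no relation among the couplings is required. In each angular sector the negative-energy continuum becomes a band of finite width. We also prove that the commutative limit exists and derive the leading correction in every sector. In the lowest sectors this correction is not linear in $\theta$. Without flux the $s$ levels move by a multiple of $\zeta(1/2)\sqrt\theta$, and with flux the correction is a flux-dependent power of $\theta$ or involves a logarithm.

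*Keywords:* Dirac equation, non-commutative space, Killingbeck potential, Aharonov–Bohm flux, continued fraction.

## 1. Introduction

The Killingbeck potential $V(r)=ar^2+br-q/r$ [1] adds linear and harmonic confinement to a Coulomb term. Its planar Dirac problem with a magnetic field and an Aharonov–Bohm (AB) flux was reduced to the biconfluent Heun equation in Ref. [2]. Castro and Obispo [3] pointed out that the Pauli term must be kept, including its contact part on the flux line, and left the resulting boundary problem open.

Non-commuting coordinates go back to Snyder [4] and reappear in string theory [5]. Their effect on Coulomb-type levels is usually computed to first order in $\theta$ [6,7]. Zhong, Chen, Ran, Long and Long [8] treated the Dirac–Killingbeck problem in this way and obtained implicit energy equations from a Bethe ansatz. That treatment has three limitations. The expansion produces $r^{-3}$ and $r^{-4}$ terms, which are not small near the origin. A polynomial ansatz works only when the couplings obey extra constraints. Finally, the Pauli term is omitted.

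Several related problems have been studied to all orders in $\theta$. These include the oscillator in a magnetic field [9], circular wells treated by three-term recurrences [10,11], and the planar hydrogen atom treated through the Levi-Civita map [12]. For other coordinate algebras there are exact treatments of the Coulomb [13] and AB [14] problems, and a modified perturbation theory for $s$ levels [15]. The closest work in method is that of Gamboa, Loewe, Méndez and Rojas [16]. They diagonalized a general central potential in an oscillator basis and expanded at large $\theta$, remarking that the small-$\theta$ limit might not exist for the Coulomb potential. We use their basis to solve the full problem of Ref. [8] and to control this limit. To our knowledge the band (15), the energy equation (17), the growth law (19) and the nonanalytic shifts in (37) are new.

Section 2 describes the non-commutative space and the gauge field. Section 3 derives the spectrum and its small-$\theta$ behaviour, first for spin symmetry and then for pseudo-spin symmetry. Section 4 concludes.

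## 2. Non-commutative space

We set $\hbar=c=1$ and take $\theta>0$. The algebra

$$[\hat x^i,\hat x^j]=i\theta\epsilon^{ij},\qquad [\hat x^i,p^j]=i\delta^{ij},\qquad [p^i,p^j]=0 \tag{1}$$

is realized on $L^2(\mathbb R^2)$ by the Bopp shift. The opposite shift gives operators $\tilde x^i$ that commute with all $\hat x^j$:

$$\hat x^i=x^i-\tfrac\theta2\epsilon^{ij}p^j,\qquad \tilde x^i=x^i+\tfrac\theta2\epsilon^{ij}p^j. \tag{2}$$

Hence

$$a_1=\frac{\hat x^1+i\hat x^2}{\sqrt{2\theta}},\qquad a_2=\frac{\tilde x^1-i\tilde x^2}{\sqrt{2\theta}} \tag{3}$$

are independent annihilation operators, and

$$\hat r^2=\theta(2a_1^\dagger a_1+1),\qquad L_z=a_2^\dagger a_2-a_1^\dagger a_1,\qquad p^1+ip^2=i\sqrt{2/\theta}\,(a_2^\dagger-a_1). \tag{4}$$

The sector $L_z=m$ has the basis $|k,k+m\rangle$ with $k\ge k_0=\max(0,-m)$. In polar coordinates $(r,\vartheta)$, with $j=k-k_0$ and $x=2r^2/\theta$,

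$$\langle r,\vartheta|k,k+m\rangle=(-1)^j\sqrt{\frac{2\,j!}{\pi\theta\,(j+|m|)!}}\;x^{|m|/2}e^{-x/2}L_j^{|m|}(x)\,e^{im\vartheta}. \tag{5}$$

The Killingbeck potential is diagonal in this basis, with entries

$$V_k=ar_k^2+br_k-\frac q{r_k},\qquad r_k=\sqrt{\theta(2k+1)}. \tag{6}$$

Throughout, $a>0$, while $b$ and $q$ are real.

We absorb the charge into the fields and write $\vec\pi=\vec p-\vec A$ and $\pi_\pm=\pi^1\pm i\pi^2$. A rotationally symmetric vector potential has the form $A^1+iA^2=if(\hat r^2)(\hat x^1+i\hat x^2)$. Up to a gauge transformation commuting with $\hat r$, Eq. (4) then gives

$$\pi_+=i\sqrt{2/\theta}\,(a_2^\dagger-X),\qquad X|k,l\rangle=\sqrt{\gamma_k}\,|k-1,l\rangle,\qquad\gamma_0=0. \tag{7}$$

Here $X$ is the covariant coordinate of non-commutative gauge theory [17]. The field strength $F=-i[\pi^1,\pi^2]$ is diagonal, with entries

$$F_k=(\gamma_{k+1}-\gamma_k-1)/\theta. \tag{8}$$

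Each value of $k$ corresponds to a ring of area $2\pi\theta$. We take a uniform field $B$ and place the AB flux $2\pi\alpha$ in the innermost cell, so that $F_k=B+(\alpha/\theta)\delta_{k0}$. This fixes

$$\gamma_k=\kappa k+\alpha\quad(k\ge1),\qquad \kappa=1+\theta B. \tag{9}$$

We assume $\kappa>0$ and $\alpha>-\kappa$. A square-root AB potential of this kind appears in Ref. [18].

One may instead substitute $\hat x$ directly into the commutative vector potential. One ordering then gives $\gamma_k=k[1+\theta B/2+\alpha/(2k)]^2$. The derivation of Eqs. (15)–(19) uses only $\gamma_k>0$ for $k\ge1$ and $\gamma_k/k\to\kappa>0$, so it covers this prescription too, with $\kappa=(1+\theta B/2)^2$. The small-$\theta$ results refer to Eq. (9).

## 3. The Dirac equation with scalar and vector potentials

With a scalar potential $S$, put $\Sigma=V+S$ and $\Delta=V-S$. The upper and lower spinors satisfy

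$$\vec\sigma\cdot\vec\pi\,\chi=(E-M-\Sigma(\hat r))\varphi,\qquad \vec\sigma\cdot\vec\pi\,\varphi=(E+M-\Delta(\hat r))\chi. \tag{10}$$

If $\varphi$ has $\sigma_3=s=\pm1$ and $L_z=m$, then $\chi$ has $\sigma_3=-s$ and $L_z=m+s$. We work in one such sector $(s,m)$ and write $D$ for the restriction of $\pi_s$ to $L_z=m$. The sign of $M$ is never used below.

### 3.1 The case of $\Delta(\hat r)=0$

The Hamiltonian of the sector is

$$H=\begin{pmatrix}M+2V&D^\dagger\\ D&-M\end{pmatrix}. \tag{11}$$

Put $\varepsilon=E+M$. We leave aside the single energy $\varepsilon=0$, where isolated solutions can occur [3]. For $\varepsilon\neq0$ we have $\chi=D\varphi/\varepsilon$ and

$$(T+W)\varphi=0,\qquad T=D^\dagger D=\vec\pi^{\,2}-sF,\qquad W=\varepsilon(2V+2M-\varepsilon). \tag{12}$$

For $\varphi=\sum_ku_k|k,k+m\rangle$, Eq. (7) gives

$$\begin{gathered}(Tu)_k=\frac2\theta\,(d_ku_k-c_ku_{k+1}-c_{k-1}u_{k-1}),\qquad c_k=\sqrt{(k+m+1)\gamma_{k+1}},\\ d_k=k+m+1+\gamma_k\quad(s=+1),\qquad d_k=k+m+\gamma_{k+1}\quad(s=-1).\end{gathered} \tag{13}$$

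Note that $c_{k_0-1}=0$ and $c_k>0$ for $k\ge k_0$.

**The continuum.** We use the Schur factorization of block operators [19]. Change finitely many entries of $M+2V$ to obtain a diagonal operator $G\ge1$, and call the resulting Hamiltonian $H'$. This change affects neither self-adjointness, nor boundedness below, nor the essential spectrum. On finite sequences,

$$H'=U^\dagger\begin{pmatrix}G&0\\0&G'\end{pmatrix}U,\qquad U=\begin{pmatrix}1&G^{-1}D^\dagger\\0&1\end{pmatrix},\qquad G'=-M-DG^{-1}D^\dagger. \tag{14}$$

The matrix $D$ is bidiagonal with entries $O(\sqrt k)$, and $G_k\sim4a\theta k$. Thus $G^{-1}D^\dagger$ is compact and $G'$ is a bounded tridiagonal matrix. The diagonal entries of $G'$ tend to $-M-(1+\kappa)/(2a\theta^2)$, and the moduli of its off-diagonal entries tend to $\sqrt\kappa/(2a\theta^2)$.

Both $U$ and $U^{-1}$ are bounded and preserve finite sequences. Therefore $H$ is essentially self-adjoint and bounded below. Since $U-1$ is compact, $H'-E$ is Fredholm exactly when $\mathrm{diag}(G,G')-E$ is. The operator $G$ has compact resolvent, and $G'$ is a compact perturbation of a tridiagonal matrix with constant entries. Weyl's theorem gives

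$$\boxed{\ \sigma_{\rm ess}(H)=\Big[-M-\frac{(1+\sqrt\kappa)^2}{2a\theta^2},\ -M-\frac{(1-\sqrt\kappa)^2}{2a\theta^2}\Big].\ } \tag{15}$$

The band is independent of $b,q,\alpha,s$ and $m$. As $\theta\to0$ it fills the half-line below $-M-B^2/(8a)$.

**Energy levels and wave functions.** Equation (12) is the recurrence

$$c_ku_{k+1}+c_{k-1}u_{k-1}=\beta_ku_k,\qquad \beta_k=d_k+\theta(E+M)V_k-\tfrac\theta2(E^2-M^2). \tag{16}$$

Its limiting characteristic equation is $z+z^{-1}=(1+\kappa+2a\theta^2\varepsilon)/\sqrt\kappa$. The two roots have different moduli exactly when $E$ lies outside the band (15).

We use two classical theorems [20]. By the Poincaré–Perron theorem, if the roots have different moduli, each is the limit of $u_{k+1}/u_k$ for some solution. By Pincherle's theorem, the continued fraction of the recurrence then converges to the corresponding ratio of the solution belonging to the smaller root.

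Hence the rows $k>k_0$ of Eq. (16) have, up to a factor, one square-summable solution. It decays exponentially in $k$, so $\chi$ is square-summable too. It is an eigenvector exactly when it also obeys the first row, $\beta_{k_0}u_{k_0}=c_{k_0}u_{k_0+1}$. Thus an energy $E\ne-M$ outside the band is a level if and only if

$$\boxed{\ \beta_{k_0}=\cfrac{c_{k_0}^2}{\beta_{k_0+1}-\cfrac{c_{k_0+1}^2}{\beta_{k_0+2}-\cfrac{c_{k_0+2}^2}{\beta_{k_0+3}-\cdots}}}\ } \tag{17}$$

Each such level is simple in its sector, and its wave function is

$$\varphi=\sum_{k\ge k_0}\frac{P_k}{c_{k_0}\cdots c_{k-1}}\,|k,k+m\rangle,\qquad P_{k+1}=\beta_kP_k-c_{k-1}^2P_{k-1}, \tag{18}$$

with $P_{k_0}=1$ and $P_{k_0-1}=0$.

To label the levels above $-M$, let $\tau_0(\varepsilon)<\tau_1(\varepsilon)<\cdots$ be the eigenvalues of $T/\varepsilon+2V+2M-\varepsilon$ for $\varepsilon>0$. By the min–max principle each $\tau_n$ is continuous and decreases strictly to $-\infty$. It therefore has at most one zero $\varepsilon_n=E_n+M$.

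Equation (13) gives $0\le T\le C(k+1)$ as quadratic forms, and $V_k$ eventually increases to infinity. For all large $n$, min–max then shows that the zero exists and that

$$0\le\varepsilon_n-2M-2V_{k_0+n}\le C(k_0+n+1)/\varepsilon_n .$$

At fixed $\theta$ this yields

$$E_n=4a\theta\,n+2b\sqrt{2\theta n}+O(1)\qquad(n\to\infty). \tag{19}$$

The growth is linear in $n$, whereas the energy equation of Ref. [8] gives $n^{2/3}$.

**The commutative equation.** For the rest of this subsection we let $\theta\to0$ with the other parameters fixed, and we assume $q\ne0$ and $0\le\alpha<1$. The letter $C$ denotes constants independent of $\theta$ and $k$. Define

$$\eta=\operatorname{sgn}(m+s/2),\qquad \nu=\eta(m-\alpha),\qquad g=\begin{cases}\alpha,& s=-1,\ m\ge1,\\0,&\text{otherwise},\end{cases} \tag{20}$$

$$(\lambda_k,\mu_k)=\begin{cases}(k+m+1,\ \gamma_k),&\eta=+1,\\(\gamma_{k+1},\ k+m),&\eta=-1.\end{cases} \tag{21}$$

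The exponent $\nu$ can be negative only in the sector $(+1,0)$, where $\nu=-\alpha$. It is positive whenever $s\ne\eta$, and in particular whenever $g\neq0$. We have $\mu_{k_0}=0$ and $c_k^2=\lambda_k\mu_{k+1}$. The weights

$$w_k=\theta(2\theta)^\nu\left[\frac{\Gamma(k+m+1)}{\kappa^k\,\Gamma(k+1+\alpha/\kappa)}\right]^\eta \tag{22}$$

satisfy $\lambda_kw_k=\mu_{k+1}w_{k+1}$. By Stirling's formula, uniformly in $k$,

$$w_k=\theta\rho(r_k)\exp\!\Big[O\big(\tfrac1{k+1}\big)+o(1)(1+r_k^2)\Big],\qquad \rho(r)=r^{2\nu}e^{-\eta Br^2/2}. \tag{23}$$

Sums with weight $w_k$ are thus Riemann sums for the measure $\rho\,r\,dr$.

Put $u_k=\sqrt{w_k}\,y_k$ and normalize by $y_{k_0}=1$. Since $T=(\vec\pi^{\,2}-\eta F)+(\eta-s)F$, Eq. (12) becomes

$$(\mathcal L_\theta y)_k\equiv\frac2\theta\big[\lambda_k(y_{k+1}-y_k)-\mu_k(y_k-y_{k-1})\big]=\Big[Q_E(r_k)+\frac{2g}\theta\delta_{k0}\Big]y_k, \tag{24}$$

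where $Q_E=W+(\eta-s)B$. Multiplying by $w_k$ and summing gives

$$J_k\equiv\frac2\theta\lambda_kw_k(y_{k+1}-y_k)=\frac{2g}\theta w_{k_0}+\sum_{j\le k}w_jQ_E(r_j)y_j. \tag{25}$$

In commutative space, the substitution $\varphi\propto\sqrt\rho\,Y(r)e^{im\vartheta}$ gives, for $r>0$,

$$\mathcal L_0Y\equiv\frac{(r\rho Y')'}{r\rho}=2tY_{tt}+2(\nu+1-\eta Bt)Y_t=Q_EY,\qquad t=\frac{r^2}2. \tag{26}$$

We single out the Frobenius solution

$$Y=\begin{cases}1-\dfrac{\varepsilon q}{\nu+1/2}\,r+O(r^2),&\nu>-\frac12,\\[2mm] r^{2\alpha}\,(1+O(r)),&\nu=-\alpha\le-\frac12.\end{cases} \tag{27}$$

Let $I$ be the set of energies with $\varepsilon\ne0$ and $B^2+8a\varepsilon>0$. We call $E_0\in I$ a *commutative level* if $\int_0^\infty\rho Y^2r\,dr<\infty$. At such an energy $\sqrt\rho\,Y$ and its derivatives have Gaussian decay, because the radial potential grows like $(B^2/4+2a\varepsilon_0)r^2$, where $\varepsilon_0=E_0+M$.

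Define $N>0$ so that the commutative spinor with upper component $N\sqrt{\rho/2\pi}\,Ye^{im\vartheta}$ has unit norm. Using $\|\chi\|^2=\langle\varphi,T\varphi\rangle/\varepsilon_0^2$ and Eq. (12), we find

$$2\int_0^\infty(E_0-V)\rho Y^2r\,dr=\frac{\varepsilon_0}{N^2}\ne0. \tag{28}$$

The boundary term at $r=0$ vanishes by Eq. (27) and because $\nu>0$ when $s\ne\eta$.

**Convergence on bounded intervals.** Let $E\to E_0\in I$ as $\theta\to0$. Neither energy need be a level. Define

$$h_\theta=\begin{cases}1,&\nu>-\frac12,\ g=0,\\ m/\nu,&g\ne0,\\ -\varepsilon_0q\Lambda/\alpha,&\nu\le-\frac12,\end{cases}\qquad \Lambda=\sum_{r_k\le1}\frac{w_k}{r_k}. \tag{29}$$

We show that $y_k/h_\theta$ is bounded on every interval $r_k\le\bar r$ and converges to $Y(r_k)$ locally uniformly in $r>0$, together with its first difference quotient. On such an interval,

$$|Q_E|\le C/r,\qquad w_k\asymp\theta r_k^{2\nu},\qquad \lambda_kw_k\asymp r_k^{2\nu+2},\qquad r_{k+1}-r_k\asymp\theta/r_k .$$

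For fixed $k$ we also have

$$\frac{w_k}{\theta(2\theta)^\nu}\to\omega_k\equiv\left[\frac{\Gamma(k+m+1)}{\Gamma(k+\alpha+1)}\right]^\eta .$$

*Suppose $\nu>-1/2$.* Write $y=y^*+z$, where $y_k^*=1+g\sum_{i<k}w_{k_0}/(\lambda_iw_i)$. If $g\ne0$, the terms of this sum are $O((i+1)^{-1-\nu})$ with $\nu>0$. The identity $\omega_i^{-1}-\omega_{i+1}^{-1}=\nu/[(i+m+1)\omega_i]$ then shows that $y^*_k\to1+\alpha/\nu=m/\nu$ at any positive radius. In all cases $y^*$ is bounded and tends to $h_\theta$.

Since $\sum_{j\le k}w_j/r_j\le Cr_k^{2\nu+1}$, Eq. (25) gives

$$|z_{k+1}-z_k|\le C(r_{k+1}-r_k)\max_{j\le k}|y_j|,\qquad z_{k_0}=0 .$$

By Gronwall's inequality $y$ is bounded, so $z$ is uniformly Lipschitz in $r$ and $|z_k|\le Cr_k$. The Arzelà–Ascoli theorem applies. By Eq. (25), every limit $\tilde Y$ of $y/h_\theta$ obeys

$$\tilde Y(0)=1,\qquad r\rho\tilde Y'=\int_0^r\rho\,Q_{E_0}\tilde Y\,r'dr'.$$

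Gronwall's inequality shows that this Volterra problem has only one bounded solution, and that solution is $Y$.

*Suppose $\nu=-\alpha\le-1/2$.* Now $\Lambda$ diverges:

$$\Lambda\sim\tfrac12\ln\frac1\theta\quad(\alpha=\tfrac12),\qquad \Lambda\sim\tfrac12(2\theta)^{1/2-\alpha}\sum_{k\ge0}\frac{\omega_k}{\sqrt{k+1/2}}\quad(\alpha>\tfrac12). \tag{30}$$

The definition of $J_k$ gives $|y_k-1|\le Cr_k^{2\alpha}\max_{i<k}|J_i|$. Equation (25) then gives

$$|J_k|\le C\Lambda+C\sum_{j\le k}\frac{\theta}{r_j}\max_{i<j}|J_i|.$$

Hence $|J_k|\le C\Lambda$ and $|y_k-1|\le C\Lambda r_k^{2\alpha}$, and $y/\Lambda$ is uniformly Lipschitz in $r$. At any positive radius, $\sum_{j\le k}w_jQ_E(r_j)\sim-2\varepsilon_0q\Lambda$. Every limit $\tilde Y$ of $y/h_\theta$ therefore obeys

$$\tilde Y=O(r^{2\alpha}),\qquad r\rho\tilde Y'=2\alpha+\int_0^r\rho\,Q_{E_0}\tilde Y\,r'dr'.$$

Again the unique solution is $Y$. In both cases Eq. (25) also gives the convergence of the difference quotients.

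**Convergence of the levels.** Now let $E$ be a level of $H$. We need a bound on the tail of $u$ that is uniform in $\theta$. Equation (13) gives $\langle v,Tv\rangle\ge\frac2\theta\sum(d_k-c_k-c_{k-1})v_k^2$. With $\delta_k=(\sqrt{k+m}-\sqrt{\gamma_k})^2$ and $r_k\ge1$,

$$\frac2\theta(d_k-c_k-c_{k-1})=-sB+\frac{\delta_k+\delta_{k+1}}\theta\ge\Big(\frac{B^2}4-o(1)\Big)r_k^2-C .$$

Because $E_0\in I$, the form $T+W$ exceeds any given constant on sequences supported in $r_k\ge\bar r$, once $\bar r$ is large.

Take $f_k=\max(e^{r_k-\bar r}-1,0)$. From $(T+W)u=0$ and $c_k(r_{k+1}-r_k)^2\le C\theta$ we get

$$\langle fu,(T+W)fu\rangle=\frac2\theta\sum c_k(f_{k+1}-f_k)^2u_ku_{k+1}\le C_1\sum(1+f_k^2)u_k^2,$$

where $C_1$ does not depend on $\bar r$. Choose $\bar r$ so that the left side is at least $3C_1\sum f_k^2u_k^2$. Since $f_k\ge1$ for $r_k\ge\bar r+1$, it follows that $\sum f_k^2u_k^2\le\sum_{r_k\le\bar r+1}u_k^2$. Hence

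$$\sum_kw_ke^{2r_k}y_k^2\le Ch_\theta^2. \tag{31}$$

We can now match the two sets of levels.

(i) *Every limit $E_0\in I$ of levels of $H$ is a commutative level.* This follows from Eq. (31) and Fatou's lemma.

(ii) *At most one level tends to $E_0$.* The operator $\mathcal L_\theta$ is symmetric for the weight $w$, and $Q_E-Q_{E'}=(E-E')(2V-E-E')$. Two distinct levels therefore satisfy $\sum w_ky_ky_k'(E+E'-2V_k)=0$. If both tended to $E_0$, this sum divided by $h_\theta^2$ would tend to the nonzero number (28). Here Eq. (31) controls the tail, and the pointwise bounds above control the origin.

(iii) *Every commutative level $E_0$ is such a limit.* Solve Eq. (24) at $E=E_0$ and put $v=\sqrt w\,\xi y/h_\theta$, where the smooth cutoff $\xi(r)$ falls from 1 to 0 on $[\bar r,\bar r+1]$. Then

$$(H-E_0)(v,\,Dv/\varepsilon_0)=((T+W)v/\varepsilon_0,\,0).$$

As $\theta\to0$, $\|(T+W)v\|$ tends to the norm of $Y\mathcal L_0\xi+2\xi'Y'$ in $L^2(\rho\,r\,dr)$. This is arbitrarily small for large $\bar r$, while $\|v\|$ stays bounded below. Thus the distance from $E_0$ to the spectrum of $H$ tends to zero. By Eq. (15) the spectrum near $E_0$ is discrete.

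The levels in $I$ therefore converge one to one to the commutative levels. In particular, the non-commutative theory selects the boundary condition (27) for the contact term of Ref. [3]. The restriction of the singular solution to $\alpha<1/2$ agrees with Hagen's finite-solenoid analysis of the AB–Coulomb problem [21].

**The level shift.** Let $E\to E_0$ be such a pair of levels. Put $Y_k=Y(r_k)$ and define the residual $e_k=(\mathcal L_\theta Y)_k-Q_{E_0}(r_k)Y_k$. The symmetry of $\mathcal L_\theta$ gives the exact identity

$$(E-E_0)\sum_kw_ky_kY_k(E+E_0-2V_k)=\frac{2g}\theta w_{k_0}Y_{k_0}-\mathcal R,\qquad \mathcal R=\sum_kw_ky_ke_k. \tag{32}$$

By Eq. (28) and the convergence just proved,

$$E-E_0=\frac{N^2}{\varepsilon_0h_\theta}\Big[\frac{2g}\theta w_{k_0}Y_{k_0}-\mathcal R\Big](1+o(1)). \tag{33}$$

The points $t_k=\theta(k+\frac12)$ are equally spaced. For $k>k_0$,

$$\lambda_k-\mu_k=\nu+1-\eta Bt_k+\tfrac12\theta B,\qquad \theta(\lambda_k+\mu_k)=2t_k+\theta(m+\alpha+Bt_k)-\tfrac12\eta\theta^2B .$$

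Let $p=1$ if $\nu>-1/2$, and $p=2\alpha$ otherwise. Then $|\partial_t^jY|\le Cr^{p-2j}$ on bounded intervals for $1\le j\le4$. Taylor's formula gives there

$$e_k=\theta\,\partial_t\big[(m+\alpha+Bt)Y_t\big]_{t=t_k}+O(\theta^2r_k^{p-6})=O(\theta r_k^{p-4}). \tag{34}$$

This also holds at $k=k_0$, where every term is $O(\theta^{p/2-1})$. At large $r$, the same expansion together with Eq. (23) and the Gaussian decay gives $\sum_{r_k>\bar r}w_ke_k^2\le C\theta^2e^{-\bar r}$ for $\bar r\ge1$. By Eq. (31), the region $r_k>\bar r$ contributes $O(\theta h_\theta e^{-\bar r/2})$ to $\mathcal R$. We also use the telescoped sum

$$\sum_{k\le K}w_ke_k=\frac2\theta\lambda_Kw_K(Y_{K+1}-Y_K)-\sum_{k\le K}w_kQ_{E_0}(r_k)Y_k. \tag{35}$$

*(a) $\nu>1/2$.* The bound $r^{-3}$ in Eq. (34) is integrable against $\rho\,r\,dr$ at the origin. Dominated convergence gives

$$\frac{\mathcal R}{\theta h_\theta}\to\mathcal I\equiv\int_0^\infty\rho\,Y\,\partial_t\big[(m+\alpha+Bt)Y_t\big]\,dt .$$

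If $g\ne0$ and $m\ge2$, then $\nu>1$ and the contact term in Eq. (33) is $O(\theta^\nu)=o(\theta)$.

*(b) $\nu=1/2$ and $g=0$.* Here $y_k=1+O(r_k)$ and

$$e_k=\theta(m+\alpha)\varepsilon_0q\,r_k^{-3}+O(\theta r_k^{-1}+\theta^2r_k^{-5}).$$

Since $\sum_{r_k\le1}\theta/r_k^2\sim\frac12\ln(1/\theta)$, we get $\mathcal R\sim\frac12(m+\alpha)\varepsilon_0q\,\theta\ln(1/\theta)$.

*(c) $|\nu|<1/2$ and $g=0$.* For $r_k\le1$ we have $|w_ky_ke_k|\le C\theta^{\nu+1/2}(k+1)^{\nu-3/2}$, which is summable. In $\mathcal R/(2\theta)^{\nu+1/2}$ we may therefore first let $\theta\to0$ in the sum over $k\le K$, where $y_k\to1$, and then let $K\to\infty$. By Eqs. (27) and (35), the first limit is

$$\varepsilon_0q\Big[\sum_{k\le K}\frac{\omega_k}{\sqrt{k+1/2}}-\frac{2\lambda_K\omega_K}{\nu+1/2}\Big(\sqrt{K+\tfrac32}-\sqrt{K+\tfrac12}\Big)\Big],$$

with $\lambda_K$ taken at $\kappa=1$. Since $\lambda_K\omega_K=K^{\nu+1}(1+O(1/K))$, we obtain $\mathcal R/(2\theta)^{\nu+1/2}\to\varepsilon_0qZ$, where

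$$Z=\lim_{K\to\infty}\Big[\sum_{k=0}^K\frac{\omega_k}{\sqrt{k+1/2}}-\frac{K^{\nu+1/2}}{\nu+1/2}\Big]. \tag{36}$$

For $\nu<-1/2$ the same formula defines the convergent sum in Eq. (30).

*(d) $\nu=-\alpha\le-1/2$.* By Eq. (35),

$$\sum_{r_k\le1}w_ke_k\to\rho(1)Y'(1)-\int_0^1\rho\,Q_{E_0}Y\,r\,dr=\lim_{r\to0}r\rho Y'=2\alpha .$$

The rest of $\mathcal R$ is bounded by $C\Lambda\theta^\alpha\sum_k(k+1)^{\alpha-2}+C\Lambda\theta$, which tends to zero by Eq. (30). Hence $E-E_0\sim2\alpha^2N^2/(\varepsilon_0^2q\Lambda)$.

*(e) $s=-1$, $m=1$ and $\alpha>0$.* Here $\nu=1-\alpha$ and $h_\theta=1/(1-\alpha)$. Equation (34) gives $\mathcal R=O(\theta^{\nu+1/2}+\theta\ln(1/\theta))=o(\theta^\nu)$. The contact term, which is asymptotic to $2(2\theta)^{1-\alpha}/\Gamma(\alpha)$, dominates.

These cases cover all sectors. Inserting them in Eq. (33), we find in every sector other than (e)

$$\boxed{\ E-E_0\simeq N^2\times\begin{cases}-\dfrac{\mathcal I}{\varepsilon_0}\,\theta,&\nu>\frac12,\\[3mm] -\dfrac{(m+\alpha)q}2\,\theta\ln\dfrac1\theta,&\nu=\frac12,\\[3mm] -qZ\,(2\theta)^{\nu+1/2},&|\nu|<\frac12,\\[2mm] \dfrac1{\varepsilon_0^2\,q\ln(1/\theta)},&\nu=-\frac12,\\[3mm] \dfrac{4\alpha^2}{\varepsilon_0^2\,qZ}\,(2\theta)^{\alpha-1/2},&\nu<-\frac12.\end{cases}\ } \tag{37a}$$

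In the sector $s=-1$, $m=1$ with $\alpha>0$,

$$\boxed{\ E-E_0\simeq\frac{2(1-\alpha)N^2}{\varepsilon_0\,\Gamma(\alpha)}\,(2\theta)^{1-\alpha}.\ } \tag{37b}$$

In each line the error is of smaller order than the displayed function of $\theta$.

We now compare with the first-order method. For $B=0$ and $\nu>1/2$, differentiate Eq. (26) in $t$ and integrate against $\rho Y$. This gives $\mathcal I=(m+\alpha)\varepsilon_0\int\rho Y^2V'\,dr$. At $\alpha=0$ the shift is then the expectation value of $-\theta L_zV'/r$ in the upper component. So the usual first-order correction to $2V$ is justified when $m\ne0$.

It fails when $m=0$. For $\alpha=0$ and any $B$ we have $\omega_k=1$, so $Z$ is the Hurwitz value $\zeta(\frac12,\frac12)=(\sqrt2-1)\zeta(\frac12)$. Hence

$$E-E_0=-(2-\sqrt2)\,\zeta(\tfrac12)\,qN^2\sqrt\theta+o(\sqrt\theta)\approx0.855\,qN^2\sqrt\theta. \tag{38}$$

In Ref. [8] the parameter $\theta$ enters only through $\theta L_z$, so these levels do not move. Equation (38) shows that for small $\theta$ they move more than any level with $m\neq0$.

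With flux, the spin-up $m=0$ shift has the exact order $\theta^{|1/2-\alpha|}$ for every $\alpha\ne1/2$, because $Z$ does not vanish in this sector. For $\alpha>1/2$, $Z$ is a sum of positive terms. For $\alpha<1/2$, convexity of $\ln\Gamma$ and the digamma inequality $\psi(k+1)>\ln(k+\frac12)$ give $\omega_k\le(k+\frac12)^{-\alpha}$, so that $Z\le\zeta(\frac12+\alpha,\frac12)<0$.

### 3.2 The case of $\Sigma(\hat r)=0$

Now let $s$ and $m$ denote the spin and orbital numbers of the lower spinor $\chi$. In the order $(\chi,\varphi)$, Eq. (10) has the Hamiltonian

$$\tilde H=\begin{pmatrix}-M+2V&D^\dagger\\ D&M\end{pmatrix}. \tag{39}$$

This is Eq. (11) with $M\to-M$, so every step of Section 3.1 applies. The operator is essentially self-adjoint and bounded below, and

$$\sigma_{\rm ess}(\tilde H)=\Big[M-\frac{(1+\sqrt\kappa)^2}{2a\theta^2},\ M-\frac{(1-\sqrt\kappa)^2}{2a\theta^2}\Big]. \tag{40}$$

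The levels $E\ne M$ outside this band are exactly the roots of Eq. (17) with $\beta_k$ replaced by

$$\tilde\beta_k=d_k+\theta(E-M)V_k-\tfrac\theta2(E^2-M^2). \tag{41}$$

The spinor $\chi$ is the series (18) built from $\tilde\beta_k$, and $\varphi=D\chi/(E-M)$. The growth law (19) is unchanged. The shifts (37) and (38) hold with $\varepsilon_0=E_0-M$, where $N$ and $Y$ now refer to the lower component.

## 4. Conclusion

We have solved the non-commutative Dirac–Killingbeck problem in both symmetry limits, to all orders in $\theta$ and with the Pauli term included. For every $a>0$ and all real $b$ and $q$, the continued fraction (17) gives the discrete levels apart from the exceptional energy $E=\mp M$, and Eq. (18) gives the wave functions. The exact theory has features that the first-order expansion misses. In each sector the continuum is a finite band, and the high levels grow linearly with $n$.

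For $q\ne0$ and $0\le\alpha<1$ we have proved that the levels have a commutative limit, identified the boundary condition it selects, and derived the leading shift in every sector. The shift is $O(\theta)$ for $m\le-1$ and $m\ge2$. For $m=0$, and for $m=1$ in the presence of flux, it can be a fractional power of $\theta$ or involve a logarithm. At nonzero flux these results refer to the single-cell flux tube (9). Other flux profiles and possible eigenvalues inside the band have not been studied here.
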